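# Thinned Bessel, Airy and sine determinants: uniform asymptotics for all thinning parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large-gap asymptotics of $\det(1-\gamma K)$ for the Bessel, Airy and sine kernels, uniformly for all $\gamma\in[0,1]$ and for exponentially large negative $\gamma$. All factors are explicit, and the relative error is $O(1/s)$, where $s$ is the order of the expected number of particles. At the hard and soft edges we also obtain, to the same precision, the probability of exactly $n$ particles, for $n$ up to any fixed fraction less than one of the mean.

## 1. Introduction and results

We treat two cases together.

- **Bessel:** $K$ has kernel $\frac14\int_0^1J_\alpha(\sqrt{xz})J_\alpha(\sqrt{yz})\,dz$ on $L^2(0,t)$, with $\alpha>-1$ and $s=t^{1/2}$.
- **Airy:** $K$ has kernel $\int_0^\infty \mathrm{Ai}(x+z)\mathrm{Ai}(y+z)\,dz$ on $L^2(t,\infty)$, with $t<0$ and $s=|t|^{3/2}$. Here we put $\alpha=0$.

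Let $N$ be the number of points of the corresponding determinantal process in the interval, and set
$$F(s,v)=\det(1-\gamma K)=\mathbb E\,e^{-vN},\qquad \gamma=1-e^{-v},\qquad \nu=\frac v{2\pi}.$$
Let $G$ be the Barnes function. For $\gamma=1$ it is known [DKV, DIK] that $F(s,\infty)=Z_0(1+O(1/s))$, where
$$Z_0=\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}s^{-\alpha^2/2}e^{-s^2/4+\alpha s}\ \ \text{(Bessel)},\qquad Z_0=2^{1/24}e^{\zeta'(-1)}s^{-1/12}e^{-s^2/12}\ \ \text{(Airy)}.\tag{1.1}$$

### Previous results

Bothner, Its and Prokhorov [BIP] obtained the asymptotics of $F$, with its constant, for **fixed** $\gamma\in[0,1)$. They singled out uniformity in $\gamma\in[0,1]$ as the analytic challenge. The best results I know in that direction are the following.

- **Bessel.** Bounded $v$ is treated by Charlier [C], and $v\ge 2s-O(\ln s)$ by Bothner [B1]. The transition between these ranges is left open in [C, §6.3], where theta functions are predicted.
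- **Airy.** Bothner and Buckingham [BB] treat the non-oscillatory range of slowly growing $v$, and [B1] treats $v\ge\frac{2\sqrt2}3s-O(\ln s)$. In between, elliptic asymptotics are known for the Painlevé transcendent [B2], but these do not give the determinant with its constant.
- **Sine.** Following Dyson's heuristics, Bothner, Deift, Its and Krasovsky [BDIK1, BDIK2] describe the transition for $v\ge0$ with relative error $o(1)$. Their formula contains a factor $B(s,v)$, given by a complicated expression in theta functions. For $v<0$, Azimifard [A] reaches $|v|=O(\ln s)$.

### Notation

| | $\chi$ | $a$ | $D$ | $\ell$ | $w$ | $h_0$ | $\rho_*$ | $u_*$ |
|---|---|---|---|---|---|---|---|---|
| Bessel | $1/2$ | $1/4$ | $2$ | $16$ | $1/2$ | $\alpha^2/4-1/12$ | $1/\pi$ | $2$ |
| Airy | $1/4$ | $\sqrt2/8$ | $1$ | $64$ | $1/6$ | $-1/24$ | $2/(3\pi)$ | $2\sqrt2/3$ |

Put $\Pi(m)=m\,{}_2F_1(\chi,1-\chi;2;m)$ and
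$$\rho(m)=a\operatorname{Re}\Pi(m),\qquad u(m)=\pi\chi\,\Pi(1-m),\qquad h(m)=\frac1w\Big(\frac{h_0}m+\frac1{12(1-m)}\Big).$$
Euler's integral for $\Pi'={}_2F_1(\chi,1-\chi;1;\cdot)$ shows that, as $m$ runs over $[0,\infty)$, $\rho$ increases from $0$ to $\infty$ and $u$ decreases from $u_*$ to $-\infty$. At $m=1$ we have $\rho=\rho_*$ and $u=0$. So any of $m,\rho,u$ can serve as the variable. Define
$$q=\exp(du/d\rho),\qquad \tilde q=\exp(2\pi^2\,d\rho/du).$$

Both $\rho$ and $u$ solve $m(1-m)f''=\chi(1-\chi)f$. Their Wronskian is therefore constant:
$$u\,d\rho-\rho\,du=w\,dm.\tag{1.2}$$
The logarithmic connection formula for ${}_2F_1$ gives
$$\begin{aligned}&u-D\rho\ln m\ \text{ is analytic at } m=0,&& q\sim(m/\ell)^D\quad(m\to0),\\ &\rho-\tfrac{u}{2\pi^2}\ln|1-m|\ \text{ is analytic at } m=1,&& \tilde q\sim|1-m|/\ell\quad(m\to1).\end{aligned}\tag{1.3}$$

### New results

Fix $M>0$ and $0<\delta<\rho_*$. In the statements below $s\to\infty$, and implied constants depend only on $\alpha,\delta,M$.

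**Theorem 1.** Let $-Ms\le v\le(u_*-\delta)s$, and define $m$ by $u(m)=v/s$. Then
$$\begin{aligned}F(s,v)={}&|G(1+i\nu)|^2\,|\nu|^{\nu^2}e^{-3\nu^2/2}\,\exp\Big(-\frac{w}2(1-m)s^2-\frac{vs\rho}2+\frac{\alpha v}2\Big)\\&\times m^{h_0}\Big(\frac{u^2}{4\pi^2|1-m|\,\tilde q}\Big)^{1/12}\prod_{j\ge1}\big|1+\tilde q^{\,2j-1}e^{2\pi i(s\rho-\alpha/2)}\big|^2\,\big(1+O(1/s)\big).\end{aligned}$$
At $v=0$ the main term is understood by continuity. By Jacobi's triple product, the product is a theta function divided by $\prod_j(1-\tilde q^{2j})$.

For $1\le n\le(\rho_*-\delta)s$ put $y=n+\alpha/2$, define $m$ by $\rho(m)=y/s$, and set
$$Z_n=g_n\,s^{-1/6}\,\frac{m^{h_0}(1-m)^{-1/12}}{q^{1/24}\prod_{j\ge1}(1-q^j)}\exp\Big(-\frac w2(1-m)s^2+\frac{syu}2\Big),$$
where
$$g_n=\begin{cases}G(n+1)G(n+\alpha+1)\,(2\pi)^{-y}\,y^{-y^2-\alpha^2/4+1/6}\,e^{3y^2/2}&\text{(Bessel)},\\ e^{\zeta'(-1)}G(n+1)\,(2\pi)^{-n/2}\,n^{-n^2/2+1/12}\,e^{3n^2/4}&\text{(Airy)}.\end{cases}$$

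**Theorem 2.** Uniformly for $0\le n\le(\rho_*-\delta)s$,
$$\mathbb P(N=n)=Z_n\big(1+O(1/s)\big).$$
Let $u_\delta$ be the value of $u$ at $\rho=\rho_*-\delta$. Uniformly for $(u_\delta+\delta)s\le v\le\infty$,
$$F(s,v)=\big(1+O(1/s)\big)\sum_{0\le n\le(\rho_*-\delta)s}Z_ne^{-nv}.$$

Since $u_\delta\to0$ as $\delta\to0$, the two theorems overlap and cover every $\gamma\in[1-e^{Ms},1]$. For fixed $v$, Theorem 1 reduces to the expansions of [BIP].

The even and odd parts of the sine kernel $\frac{\sin(x-y)}{\pi(x-y)}$ on $(-s,s)$ are equivalent to the Bessel operators with $\alpha=\mp\frac12$. So its determinant $F_{\sin}$ is the product of two Bessel determinants, and is covered on the same range. In particular:

**Corollary 3.** For $-Ms\le v\le(2-\delta)s$, with the Bessel functions $u,\rho,\Pi$ of the table and $u(m)=v/s$,
$$F_{\sin}=|G(1+i\nu)|^4|\nu|^{2\nu^2}e^{-3\nu^2}e^{-(1-m)s^2/2-vs\rho}\Big(\sum_{j\in\mathbb Z}\tilde q^{\,2j^2}e^{4\pi ijs\rho}\Big)B\,\big(1+O(1/s)\big),$$
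$$B=m^{-1/12}\Big(\frac{2u}{\pi(1-m)}\Big)^{1/3}\Pi'(1-m)^{-1/2}.$$

*Proof.* Multiply the formulas of Theorem 1 for $\alpha=\pm\frac12$. Then use the triple product and Jacobi's identity
$$\tilde q^{1/6}\prod_j(1-\tilde q^{4j})=2^{-2/3}|1-m|^{1/6}m^{1/24}\Pi'(1-m)^{1/2}.\qquad\square$$

This evaluates the factor $B$ of [BDIK2] in closed form. As $m\to0$ it gives $B\sim(8\pi)^{1/6}\big((1-u/2)\ln^5(1/m)\big)^{-1/12}$. This matches the limit [BDIK2, (2.7)] in the regime $\ln(1/m)\sim\ln s$.

**Method.** We compute the eigenvalues of $K$ to high precision (Theorem 7) and then sum over them. The commuting differential operators are due to Slepian [S] and Tracy–Widom [TW1, TW2]. Their formal use for gap probabilities goes back to des Cloizeaux–Mehta [dCM]. Section 3 adapts the comparison-equation method of Langer and Olver [O], which Dunster [Du] applied to spheroidal functions.

## 2. Eigenvalues as connection coefficients

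After rescaling, $K=H^2$, where $H$ commutes with a differential operator $L$:
$$\begin{aligned}&\text{Bessel, on }(0,1):&&H(z,z')=\tfrac s2J_\alpha(s\sqrt{zz'}),&&L=-4\partial z(1-z)\partial+s^2z+\alpha^2\tfrac{1-z}z+\tfrac53,\\&\text{Airy, on }(0,\infty):&&H(z,z')=\tfrac{|t|}2\mathrm{Ai}\big(\tfrac{|t|}2(z+z'-2)\big),&&L=-8\partial z\partial+s^2(z-1)^2+1.\end{aligned}$$
The additive constants in $L$ are chosen to simplify Lemma 6. We use the following facts from [S, TW1, TW2].

- $L$ has simple eigenvalues $s^2m_0<s^2m_1<\cdots$, with a complete system of eigenfunctions $\psi_k$.
- In the Bessel case $z^{-\alpha/2}\psi_k$ is entire, and we normalise $\psi_k(1)=1$. In the Airy case $\psi_k$ is entire and decays superexponentially at $+\infty$, and we normalise $\psi_k(0)=1$.
- $H\psi_k=\beta_k\psi_k$, and the numbers $\lambda_k=\beta_k^2\in(0,1)$ are distinct.

Put
$$\mu_k=\ln\frac{\lambda_k}{1-\lambda_k},\qquad \kappa_k=k+\frac{1+\alpha}2.$$
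By min–max, $m_k$ is continuous in $s$, and $m_k\ge-C/s^2$. The scalings $z=X/s$ and $z=1+X/\sqrt s$ turn $L/s$, in the limit, into $-4\partial X\partial+X+\alpha^2/X$ and $-8\partial^2+X^2$ respectively. The standard harmonic approximation therefore gives
$$s\,m_k\to\kappa_k/a\qquad(s\to\infty,\ k\text{ fixed}).\tag{2.1}$$

We study two equations on $x>0$, both of the form
$$y''=(\sigma^2V+r)y.\tag{2.2}$$
The exponential equation **(E)** has $\sigma=s$ and $A=m$. The oscillatory equation **(O)** has $\sigma=-is$ and $A=1-m$.

In the Bessel case,
$$V=\frac{x+A}{4x(x+1)},\qquad r=\frac{\alpha_0^2}{4x^2}+\frac{\alpha_1^2}{4(x+1)^2}-\frac1{4x^2(x+1)^2}-\frac5{12x(x+1)},$$
with $(\alpha_0,\alpha_1)=(\alpha,0)$ for (E) and $(0,\alpha)$ for (O).

In the Airy case,
$$V=c^2\,\frac{x^2+2x+A}x,\qquad r=\frac{r_2}{x^2}+\frac{r_1}x,$$
with $(c^2,r_2,r_1,\alpha_0)=(\frac1{16},-\frac3{16},-\frac1{16},\frac12)$ for (E) and $(\frac18,-\frac14,-\frac18,0)$ for (O).

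In all four cases $x^2r\to(\alpha_0^2-1)/4$ as $x\to0$. Let $\xi$ be the primitive of $\sqrt V$ whose expansion at infinity has no constant term. Let $R$ be the solution with $R\sim V^{-1/4}e^{-\sigma\xi}$ as $x\to+\infty$. Write $[f,g]=fg'-f'g$, and define
$$\mathcal J(m,s)=\sqrt{\pi/\sigma}\,[R,y_0]\quad\text{for (O)},\qquad \mathcal T(m,s)=s^{-1}\operatorname{Im}(\overline{R_+}R_+')\quad\text{for (E)}.$$
Here $y_0=\sqrt x\,(1+O(x))$ is the Frobenius solution. The function $R_+$ is the continuation of $R$ through the upper half-plane to small negative $x$.

**Lemma 4.** We have $\mathcal J(m_k,s)=\beta_k^{-1}e^{i\pi(1+\alpha)/2}$ and $\mathcal T(m_k,s)=e^{-\mu_k}$.

*Proof.* Drop the index $k$. The equation $L\psi=s^2m\psi$ becomes (O) for $y_0=\sqrt{x(1+x)}\,\psi(1+x)$ in the Bessel case, and for $y_0=\sqrt x\,\psi(-x)$ in the Airy case. Integrate by parts in $\beta\psi=H\psi$ and use the large-argument asymptotics of $J_\alpha$ or $\mathrm{Ai}$. In both cases,
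$$y_0=\beta^{-1}(\pi s)^{-1/2}V^{-1/4}\big(\cos(s\xi-\tfrac{\pi\alpha}2-\tfrac{3\pi}4)+o(1)\big),\qquad x\to+\infty.\tag{2.3}$$
Since $[R,\bar R]=2\sigma$, the first identity follows.

*Second identity, Bessel case.* Let $p=z(1-z)$ and $z=-x$. With $R$ from (E), the function $f=R/\sqrt{x(1+x)}$ solves $Lf=s^2mf$. Continue it to $\operatorname{Im}z\ge0$, where $f\sim\sqrt2(-z)^{-3/4}e^{-s\sqrt{-z}}$ at infinity. The flux $p\operatorname{Im}(\bar ff')$ equals $s\mathcal T$ on $(0,1)$ and $-s$ on $(1,\infty)$.

Near $z=1$ we have $f=C\psi\log(z-1)+(\text{holomorphic})$. Hence the flux on the left exceeds the flux on the right by $\pi|C|^2$. Evaluating the constant $p[\psi,f]$ at $z=1$ and, by (2.3), at infinity gives $|C|=|\beta|^{-1}\sqrt{s/\pi}$. Thus $\mathcal T=\lambda^{-1}-1$.

*Second identity, Airy case.* Put $\Xi=\vartheta^3/6+\vartheta/2$ and
$$f(\vartheta)=\frac s2\,e^{s\Xi}\int_0^\infty e^{-s\vartheta z/2}\psi(z)\,dz.$$
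Transforming $L\psi=s^2m\psi$ gives the even equation
$$f''=\tfrac14\big(s^2(\vartheta^4+2\vartheta^2+m)-1\big)f,$$
and $f\sim e^{s\Xi}/\vartheta$ as $\vartheta\to+\infty$. Use $\beta\psi=H\psi$ together with $\int_{\mathbb R}\mathrm{Ai}(X)e^{bX}dX=e^{b^3/3}$ for $b>0$. For $\vartheta>0$ this gives
$$\tilde f(\vartheta):=\beta^{-1}f(\vartheta)-f(-\vartheta)=\frac s2\,e^{-s\Xi}\int_{-\infty}^0e^{s\vartheta z/2}\psi\,dz\sim e^{-s\Xi}/\vartheta.$$
So $s=[\tilde f,f]=-2f(0)f'(0)$, and hence $-2\tilde f(0)\tilde f'(0)=s(\lambda^{-1}-1)$. Finally $R=2x^{1/4}\tilde f(\sqrt x)$, whose expansion at $0$ gives $s\mathcal T=-2\tilde f(0)\tilde f'(0)$. $\square$

## 3. Uniform asymptotics of the connection coefficients

Let $S=\sigma\sqrt V+\sigma^{-1}S_1+\sigma^{-3}S_2+\cdots$ be the formal solution of
$$S^2+S^{1/2}(S^{-1/2})''=\sigma^2V+r.$$
In particular $S_1=\big(r-V^{1/4}(V^{-1/4})''\big)/(2\sqrt V)$.

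For $A>0$, all coefficients expand in odd powers of $\sqrt x$, both at $0$ and at $\infty$. Let $I_0$ and $I_1$ be the Hadamard finite parts of $\int_0^\infty\sqrt V\,dx$ and $\int_0^\infty S_1\,dx$.

**Lemma 5.** (a) Locally uniformly for $A>0$,
$$\mathcal J=\exp\big(\sigma I_0+I_1/\sigma+O(s^{-3})\big),\qquad \mathcal T=\exp\big(2\sigma I_0+2I_1/\sigma+O(s^{-3})\big).$$

(b) Near any $A_0\le0$ there are real analytic functions $b_0,b_1,c_0,c_1$ of $A$, with $b_0/A>0$, such that the following holds. With $\kappa=\sigma b_0+b_1/\sigma$ and $\mathsf c=\sigma c_0+c_1/\sigma$,
$$\mathcal J=\frac{\sqrt{2\pi}\,e^{\mathsf c}\sigma^\kappa}{\Gamma(\frac12+\kappa)}\Big(1+O\Big(\frac{\ln s}{s^3}\Big)\Big),\qquad \mathcal T=\frac{2\pi\,e^{2\mathsf c}\sigma^{2\kappa}}{\Gamma(\kappa+\frac{1+\alpha_0}2)\Gamma(\kappa+\frac{1-\alpha_0}2)}\Big(1+O\Big(\frac{\ln s}{s^3}\Big)\Big).$$
For $\mathcal T$ we assume that $A_0=0$, that $A\ge0$, and that both Gamma arguments exceed a fixed positive number.

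*Proof.* We compare (2.2) with the model equation
$$y_{\zeta\zeta}=\Big(\sigma^2V_*+\frac{\alpha_0^2-1}{4\zeta^2}\Big)y.$$
Quantities belonging to the model carry a star.

In case (a), take $V_*=1/\zeta$. Then $R_*=2\sqrt{\sigma\zeta/\pi}\,K_{\alpha_0}(2\sigma\sqrt\zeta)$, and $\mathcal J_*=\mathcal T_*=1$.

In case (b), take $V_*=\frac14+b/\zeta$ and $\xi_*=\zeta/2+b\ln\zeta+o(1)$. Then $R_*=\sqrt2\,\sigma^{\sigma b}W_{-\sigma b,\alpha_0/2}(\sigma\zeta)$, with $W$ the Whittaker function. Its expansion at $0$ shows that $\mathcal J_*$ and $\mathcal T_*$ are the displayed main terms with $\mathsf c=0$ and $\kappa=\sigma b$.

Fix $Z>0$ beyond any zero of $V$, and an integer $n$ to be chosen at the end.

*Step 1: change of variable.* We construct $\zeta=\sum_{j\le n}\sigma^{-2j}\zeta_j(x,A)$ and $b=\sum_{j\le n}\sigma^{-2j}b_j(A)$. The coefficients will be real analytic for $x$ near $[0,Z]$ and locally in $A$, with $\zeta_j(0)=0$ and $\zeta_0'>0$. They will satisfy
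$$\zeta'^2\Big(\sigma^2V_*(\zeta)+\frac{\alpha_0^2-1}{4\zeta^2}\Big)-\frac12\{\zeta,x\}=\sigma^2V+r+\frac{\varrho(x)}x,\qquad \varrho=O(s^{-2n}).\tag{3.1}$$
Here $\varrho$ is holomorphic near $[0,Z]$, and $\{\zeta,x\}$ is the Schwarzian derivative.

The leading equation is $\zeta_0'^2V_*(\zeta_0)=V$. There are three cases.

- In (a), take $2\sqrt{\zeta_0}=\int_0^x\sqrt V$.
- If $A_0<0$, then $V$ has a single positive zero $x_1$, and it is simple. Put $-\pi b_0=\int_0^{x_1}|V|^{1/2}$, and define $\zeta_0$ by $\int_0^{\zeta_0}|V_*|^{1/2}=\int_0^x|V|^{1/2}$. This is the usual Liouville–Langer map, analytic at $0$ and at $x_1$.
- If $A_0=0$, then $\zeta_0'=2\sqrt V$, $b_0=0$ is a solution at $A=0$. Multiply the equation by $x$, and regard $\zeta'$ as a bounded holomorphic function on a thin convex neighbourhood of $[0,Z]$. The linearisation is
$$(\delta\zeta',\delta b)\mapsto\tfrac12x\zeta_0'\,\delta\zeta'+(x\zeta_0'^2/\zeta_0)\,\delta b.$$
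It is invertible: evaluate at $0$ to find $\delta b$, then divide by $x$. So the analytic implicit function theorem applies.

In (b), setting $x=0$ gives $b_0\zeta_0'(0)=(xV)|_{x=0}$. Hence $b_0/A>0$.

At each later order the known terms have at most a simple pole at $0$, because the double poles in (3.1) cancel. Use $\zeta_0$ as the variable, again calling it $\zeta$. We must solve
$$2\sqrt{V_*}\big(\sqrt{V_*}\,\zeta_j\big)'+b_j/\zeta=f/\zeta$$
with $f$ analytic. In (a) there is no $b_j$, and $\zeta_j=\frac12\sqrt\zeta\int_0^\zeta f\zeta^{-1/2}d\zeta$.

In (b), put $P=\zeta(\zeta+4b_0)$. Integrating around $[0,-4b_0]$, set
$$b_j=\frac1{2\pi i}\oint \frac{f\,d\zeta}{\sqrt P}.$$
Then $2(f-b_j)/\sqrt P$ has a single-valued primitive $\Phi$ on the contour. Set
$$\zeta_j(\zeta)=\frac\zeta{2\pi i}\oint\frac{\Phi(z)\,dz}{\sqrt{P(z)}\,(z-\zeta)}$$
for $\zeta$ inside the contour. The additive constant in $\Phi$ does not contribute. For $b_0\ne0$ this is Cauchy's formula for the solution $\zeta P^{-1/2}\int_0^\zeta2(f-b_j)P^{-1/2}$, which is analytic at both zeros of $P$ by the choice of $b_j$. The contour formula stays jointly analytic at $b_0=0$. This proves (3.1).

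*Step 2: matching at $Z$.* On $[Z,\infty)$ there are no turning points, and the Liouville–Green error integrals converge. By [O, Ch. 10],
$$R\sim(S/\sigma)^{-1/2}e^{-\Sigma},\qquad \Sigma=\sigma\xi-\int_x^\infty(S-\sigma\sqrt V),$$
to all orders, uniformly in $A$ and together with the derivative. The same holds for the model.

By (3.1), $S$ and $\zeta'S_*(\zeta)$ agree up to $O(s^{-2n-1})$. Put $y_*=\zeta'^{-1/2}R_*(\zeta)$. Then at $x=Z$, componentwise,
$$(R,R')=e^{\hat c}(y_*,y_*')\big(1+O(s^{-2n})\big).\tag{3.2}$$
Here $\hat c$ is a truncation of the series $\Sigma_*(\zeta(Z))-\Sigma(Z)$. This series is odd in $\sigma$ and has real analytic coefficients, so $\hat c=\sigma c_0+c_1/\sigma+O(s^{-3})$.

In case (a), the primitives of $S\,dx$ and $S_*d\zeta$ that have no constant term at $0$ coincide to this order. The model's finite-part integrals vanish, since its coefficients are pure powers. Therefore $c_0=I_0$ and $c_1=I_1$.

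*Step 3: propagation to the origin.* Let $\tau=(s^2|V|+x^{-2})^{1/2}$ and $\mathcal E=\tau|y|^2+|y'|^2/\tau$. For solutions of (2.2), with or without the perturbation $\varrho/x$, differentiation gives
$$|\mathcal E'|\le\Big(|\tau'/\tau|+2\sqrt{(\sigma^2V)_+}+C/x\Big)\mathcal E.$$
The function $\tau^2$ is piecewise rational of bounded degree. So $\ln\tau$ has total variation $O(\ln s)$ on $[s^{-2},Z]$. It follows that the transfer matrix over any subinterval $I\subset[s^{-2},Z]$ has norm at most
$$s^C\exp\int_I\sqrt{(\sigma^2V)_+}\,dx,$$
with $C$ independent of $n$.

Put $\Lambda=|y_*(Z)|\exp\int_0^Z\sqrt{(\sigma^2V)_+}\,dx$. By (3.2) and Duhamel's formula, the Cauchy data of $e^{-\hat c}R-y_*$ at $x=s^{-2}$ are $O(s^{C-2n}\Lambda)$. Those of $y_*$ are $O(s^C\Lambda)$.

In the variable $s^2x$, both equations have bounded coefficients on the unit circle, so these estimates persist along that circle. For (O), the two Frobenius series defining $y_0$ differ there by $O(s^{-2n})$. Wronskians, fluxes and the normalisation of $y_0$ are invariant under the change of variable. Hence
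$$e^{-\hat c}\mathcal J=\mathcal J_*+O(s^{C-2n}\Lambda),\qquad e^{-2\hat c}\mathcal T=\mathcal T_*+O(s^{C-2n}\Lambda^2).$$

It remains to compare $\Lambda$ with the main terms.

- In (a), $\Lambda\asymp1$.
- In (b) for (O), $\Lambda\asymp e^{\pi s\max(0,-b_0)}$, while $|\mathcal J_*|^2=1+e^{-2\pi sb}$.
- In (b) for (E), $\Lambda\asymp e^{s(b_0-b_0\ln b_0)}$, so $\Lambda^2\le s^C\mathcal T_*$ by Stirling's formula.

Taking $n$ large makes the relative errors $O(s^{-3})$. Replacing $\sigma b$ by $\kappa$ costs a further $O(s^{-3}\ln s)$. $\square$

**Lemma 6.** For (E) and $m>0$, we have $I_0=-u/2$ and $I_1=hI_0$. For (O) and $m<1$, we have $I_0=-\pi\rho$ and $I_1=-hI_0$.

*Proof.* By analyticity we may assume $0<A<1$. Write $\equiv$ for equality modulo differentials of (rational function)$\cdot\sqrt V$. Such differentials have zero finite-part integral. Put $\eta=\sqrt V\,dx$. Integration by parts gives
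$$S_1dx\equiv\Big(r+\frac{V''}{24V}\Big)\frac{dx}{2\sqrt V}.$$
Let $Q$ be a monic cubic with a simple root $x_0$, and let $\omega=dx/\sqrt Q$. Differentiating $\sqrt Q/(x-x_0)$ gives
$$\frac{\omega}{x-x_0}\equiv\frac{(x-x_0)\,\omega}{Q'(x_0)}.\tag{3.3}$$

*Bessel.* Take $Q=x(x+1)(x+A)$, so that $\eta=(x+A)\omega/2$. Partial fractions and (3.3) give
$$\begin{aligned}S_1dx&\equiv\Big[\Big(\frac{\alpha_0^2}4-\frac16\Big)\Big(1+\frac1x\Big)+\Big(\frac{\alpha_1^2}4-\frac16\Big)\Big(1-\frac1{x+1}\Big)+\frac{2A-1}{12(x+A)}\Big]\omega\\&\equiv\Big[\frac{3\alpha_0^2-1}{6A}-\frac{3\alpha_1^2-1}{6(1-A)}\Big]\eta.\end{aligned}$$

*Airy.* Take $P=x^2+2x+A$, $Q=xP$ and $\varpi=(x+A)\omega$. From $Q'\omega\equiv0$ we get $\eta=cP\omega\equiv\frac23c\varpi$. From (3.3),
$$\frac\omega x\equiv\frac\varpi A-\omega,\qquad\frac\omega P\equiv-\frac{\varpi}{2A(1-A)},\qquad\frac{(x+2)\omega}P\equiv\frac\omega2+\frac{(A-2)\varpi}{2A(1-A)}.$$
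Since $r_1-r_2=\frac18$ for both equations,
$$S_1dx\equiv\Big[r_1+\frac{r_2+\frac1{12}}x-\frac{x+2}{12P}\Big]\frac\omega{2c}\equiv\frac3{4c^2}\Big[\frac{r_2+\frac16}A+\frac1{24(1-A)}\Big]\eta.$$

For both kernels the coefficient of $\eta$ is $h$ for (E) and $-h$ for (O).

The same reductions give $A(1-A)\partial_A^2\eta\equiv\chi(1-\chi)\eta$. At $A=1$, direct integration gives $I_0=0$. So $I_0$ is a multiple of $\Pi(1-A)$. As $A\to0$, it tends to $-1$ in the Bessel case and to $-\frac{4\sqrt2}3c$ in the Airy case. This fixes the multiple. $\square$

## 4. The eigenvalues

Let $\mathsf G(x)=\Gamma(x+\frac{1+\alpha}2)\Gamma(x+\frac{1-\alpha}2)$ in the Bessel case, and $\mathsf G(x)=\Gamma(x+\frac12)$ in the Airy case. Define
$$\Upsilon(\mu)=\frac1\pi\arg\Gamma\Big(\frac12+\frac{i\mu}{2\pi}\Big)-\frac{\mu\ln s}{2\pi^2},\qquad\Psi(x)=\ln\mathsf G(x)-Dx\ln s-\frac D2\ln2\pi,$$
where the argument is continuous and vanishes at $\mu=0$. For large $|\mu|$ and $x$, Stirling's formula gives
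$$\Upsilon(\mu)=\frac\mu{2\pi^2}\Big(\ln\frac{|\mu|}{2\pi s}-1\Big)+\frac1{12\mu}+O(|\mu|^{-3}),\qquad\Psi(x)=Dx\Big(\ln\frac xs-1\Big)+\frac{h_0}x+O(x^{-3}).\tag{4.1}$$
Put
$$C_0(u)=\rho-\frac u{2\pi^2}\Big(\ln\frac{|u|}{2\pi}-1\Big),\qquad C_1(u)=h\Big(\rho-u\frac{d\rho}{du}\Big)-\frac1{12u},$$
$$U_0(\rho)=u-D\rho(\ln\rho-1),\qquad U_1(\rho)=h\Big(u-\rho\frac{du}{d\rho}\Big)-\frac{h_0}\rho.$$

**Theorem 7.** The functions $C_0,C_1$ are analytic on $(-\infty,u_*)$, and $U_0,U_1$ are analytic on a neighbourhood of $[0,\rho_*)$. The sequence $\mu_k$ is strictly decreasing. Moreover:

(i) Uniformly for $k/s$ in compact subsets of $(0,\infty)$, we have $\Omega(\mu_k)=k+\frac12+O(s^{-3}\ln s)$, where
$$\Omega(\mu)=sC_0(\mu/s)+s^{-1}C_1(\mu/s)+\Upsilon(\mu)-\alpha/2.$$

(ii) Uniformly for $0\le k\le(\rho_*-\delta)s$,
$$\mu_k=sU_0(\kappa_k/s)+s^{-1}U_1(\kappa_k/s)+\Psi(\kappa_k)+O(s^{-3}\ln s).$$

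For fixed $k$, part (ii) reproduces the eigenvalue asymptotics of [B1], including their constants.

*Proof.* Call an expression $sf_0+s^{-1}f_1$ *regular* if $f_0$ and $f_1$ are real analytic. Write $\approx$ for equality up to $O(s^{-3}\ln s)$, locally uniformly in $m$.

Since $y_0$ is real and $R,\bar R$ are independent, $\mathcal J$ never vanishes. Let $\Theta(m,s)$ be a continuous branch of $\pi^{-1}\arg\mathcal J$ on $\mathbb R\times(0,\infty)$, and let $\mu(m)=-\ln\mathcal T$. For a suitable branch, Lemmas 5(a) and 6 give
$$\Theta=(s+h/s)\rho+O(s^{-3})\quad(m<1),\qquad\mu=(s+h/s)u+O(s^{-3})\quad(m>0).\tag{4.2}$$
These relations can be inverted. So, up to $O(s^{-3})$, a regular expression in $m$ is also regular in $\Theta/s$ when $m<1$, and in $\mu/s$ when $m>0$.

*The phase for $m>0$.* Near each point $m\ge1$, Lemma 5(b) gives
$$\Theta\approx\text{regular}+\Upsilon\big(2\pi(sb_0-b_1/s)\big)+2j$$
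for an integer $j$, which is constant by continuity. For $m\ne1$, the expansion given by (4.1) has no constant term other than $2j$. Comparing overlapping neighbourhoods, starting from (4.2), shows that $j=0$ throughout.

For $m$ slightly below $1$, compare the coefficients of $\ln(1-m)$ at orders $s$ and $1/s$ with those in (4.2). By (1.3), we obtain $2\pi b_0=u$ and $-2\pi b_1=hu$. So near $m=1$ the argument of $\Upsilon$ is $\mu+O(s^{-3})$.

Thus $\Theta-\Upsilon(\mu)$ is approximately regular in $\mu/s$ near $m=1$. By (4.1) the same holds near every other $m>0$. Asymptotic coefficients are unique, so they patch to analytic functions on $(-\infty,u_*)$. For $u>0$, (4.1) and (4.2) identify them as $C_0$ and $C_1$. By (1.3) and analytic continuation, the identification holds for all $u<u_*$. Therefore
$$\Theta\approx\Omega(\mu)+\alpha/2\qquad(m>0).\tag{4.3}$$

*The index.* By Lemma 4, $\Theta(m_k(s),s)-\kappa_k$ is an integer, and it depends continuously on $s$. By (2.1) and (4.2) it tends to $0$ as $s\to\infty$. So
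$$\Theta(m_k(s),s)=\kappa_k\quad\text{for all }k\text{ and }s.\tag{4.4}$$

Fix $\bar m>0$ with $\bar m\ne1$, and let $s$ be large. If $m_k(s)\ge\bar m$, then by (2.1) we have $m_k(s')=\bar m$ for some $s'\ge s$. Then (4.3) and (4.4) give $\kappa_k\ge s\rho(\bar m)-O(1)$. If instead $m_k(s)\le\bar m<1$, then (4.2) gives $\kappa_k\le s\rho(\bar m)+O(1)$.

It follows that in (i) the $m_k$ stay in a compact subset of $(0,\infty)$. Now (i) follows from (4.3), (4.4) and Lemma 4. In (ii) the $m_k$ stay below some $\bar m<1$. They are positive by (4.2), because $\kappa_k\ge(1+\alpha)/2>0$.

*Part (ii).* Near $m=0$, Lemma 5(b) gives
$$\mu\approx\text{regular}+\Psi(2\kappa/D),$$
where in the Airy case we use the duplication formula. Compare the coefficients of $\ln m$ with those in (4.2) at fixed small $m>0$. By (1.3), $2\kappa/D=(s+h/s)\rho$.

At $m=m_k$ this equals $\kappa_k+O(s^{-3})$. In particular the Gamma arguments are bounded below by a positive number, as Lemma 5 requires. Away from $m=0$ the same form follows from (4.1) and (4.2). As above, the coefficients are analytic and are identified as $U_0$ and $U_1$. This proves (ii).

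*Ordering.* By (ii), $\mu_k-\mu_{k+1}\to+\infty$ as $s\to\infty$ with $k$ fixed. The $\lambda_k(s)$ are continuous in $s$ and distinct, so their order is the same for every $s$. $\square$

## 5. Proof of Theorem 1

Assume $v\ne0$. Let
$$\varphi(\mu)=\frac1{1+e^{-\mu}},\qquad W(\mu)=\varphi(\mu)-\varphi(\mu-v),\qquad n(\mu)=\#\{k:\mu_k>\mu\}.$$
Since $1-\gamma\lambda_k=(1+e^{\mu_k-v})/(1+e^{\mu_k})$, we have
$$\ln F=-\int_{\mathbb R}W(\mu)\,n(\mu)\,d\mu.$$

**Reduction to $\Omega$.** Let $I=[-M's,(u_*-\delta/2)s]$, with $M'=2M+6$.

The trace norm of $H$ is $O(e^{2s})$. To see this, write $H$ as a superposition of rank-one operators, using the power series of $J_\alpha$ or the Fourier integral of $\mathrm{Ai}$ along $\mathbb R+i$. It follows that $n(\mu)\le Ce^{2s-\mu/2}$ for $\mu<0$. Also $|W|\le e^{\mu+Ms}$, so the integral to the left of $I$ is exponentially small. So is the integral to the right of $I$, where $n=O(s)$ and $|W|\le e^{\max(0,v)-\mu}$.

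On $I$ we have $\Omega'\le-c<0$. Indeed, $\Omega'=\rho'(\mu/s)+o(1)$ for $|\mu|\ge\sqrt s$, where $\rho'=d\rho/du$, and $\Omega'\to-\infty$ uniformly for $|\mu|\le\sqrt s$. By Theorem 7(i), $n(\mu)=\lfloor\Omega(\mu)+\frac12\rfloor$ on $I$, outside a set of measure $O(s^{-2}\ln s)$ on which the difference is at most $1$.

Put $X=e^{2\pi i\Omega}$. Since $\lfloor\Omega+\frac12\rfloor=\Omega-\pi^{-1}\operatorname{Im}\ln(1+X)$ almost everywhere,
$$\ln F=-\int_IW\Omega\,d\mu+\frac1\pi\operatorname{Im}\int_IW\ln(1+X)\,d\mu+O(1/s).\tag{5.1}$$

**The smooth term.** We have $W(\mu)=\int_0^v\varphi'(\mu-v')\,dv'$. The function $\varphi'$ is a symmetric probability density with variance $\pi^2/3$ and exponential tails. So Taylor's formula evaluates the terms of $\Omega$ containing $C_0$ and $C_1$.

For the Gamma term, put $\mathcal B(x)=\ln G(1+ix)+\ln G(1-ix)$. It is analytic for $|\operatorname{Im}x|<1$ and satisfies
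$$\mathcal B(x-\tfrac i2)-\mathcal B(x+\tfrac i2)=2i\arg\Gamma(\tfrac12+ix).$$
Integrate $W(\mu+\pi i)\mathcal B(\mu/2\pi)$ around the strip $|\operatorname{Im}\mu|\le\pi$. The poles at $0$ and $v$ give
$$-\frac1\pi\int_{\mathbb R}W(\mu)\arg\Gamma\Big(\frac12+\frac{i\mu}{2\pi}\Big)d\mu=\mathcal B(\nu).$$
Also $\int W=v$ and $\int\mu W=v^2/2$. With $u=v/s$, we obtain
$$-\int_IW\Omega=-s^2\int_0^uC_0+\nu^2\ln s+\mathcal B(\nu)+\frac{\alpha v}2+\Phi(u)+O(s^{-2}),\tag{5.2}$$
where
$$\Phi(u)=-\int_0^uC_1-\frac{\pi^2}6\big(C_0'(u)-C_0'(0)\big).$$

By (1.2), $\int_0^u\rho\,du=\frac12\big(\rho u+w(1-m)\big)$. Hence the first two terms on the right of (5.2) add up to
$$-\tfrac w2(1-m)s^2-\tfrac12vs\rho+\nu^2\ln|\nu|-\tfrac32\nu^2.\tag{5.3}$$
By (1.2) again, $-C_1\,du=wh\,dm+du/(12u)$. Moreover $C_0'=(2\pi^2)^{-1}\ln(2\pi\tilde q/|u|)$. Therefore
$$\Phi=h_0\ln m+\frac1{12}\ln\frac{u^2}{4\pi^2|1-m|\,\tilde q}.\tag{5.4}$$
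The constant here is fixed by $\Phi(0)=0$, using (1.3) and $(\pi\chi)^2\ell=4\pi^2$.

**The oscillatory term.** Let $Y=2\pi\lceil\ln^2s\rceil$. The function
$$X(\mu)=e^{2\pi i(sC_0(\mu/s)+C_1(\mu/s)/s-\alpha/2)}\,s^{-i\mu/\pi}\,\frac{\Gamma(\frac12+\frac{i\mu}{2\pi})}{\Gamma(\frac12-\frac{i\mu}{2\pi})}$$
is analytic on the rectangle $\mu=x-iy$, $x\in I$, $0\le y\le Y$. It vanishes at the points $-iy_j$, where $y_j=(2j-1)\pi$.

We have $\operatorname{Re}(\Gamma'/\Gamma)(z)\le\ln(C(1+|z|))$ for $\operatorname{Re}z>0$. Together with $\Gamma(z+1)=z\Gamma(z)$, this gives
$$|X(x-iy)|\le\big(C(1+|x|+y)/s\big)^{y/\pi}.\tag{5.5}$$
Consequently $|X|\le e^{-cy}$ for $|x|\le\sqrt s$. For $|x|\ge\sqrt s$ the same bound follows from $\Omega'(x-iy)=\rho'(x/s)+o(1)$.

So $\ln(1+X)$ is analytic inside the rectangle, with integrable singularities on the top side. Move the contour down. The other three sides contribute $O(s^{-2})$: on the vertical sides $W$ is exponentially small, and on the bottom $|W|\le1$ and $|X|\le e^{-cY}$.

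The poles of $W$ at $-iy_j$ contribute nothing, because $X$ vanishes there. The poles at $v-iy_j$ have residue $-1$. Hence the second term of (5.1) equals
$$\sum_{y_j<Y}\ln|1+X_j|^2+O(s^{-2}),\qquad X_j=X(v-iy_j).$$

Put $X_j^0=\tilde q^{\,2j-1}e^{2\pi i(s\rho-\alpha/2)}$. By (1.3), $\tilde q\le\min(C|v|/s,e^{-c})$. We compare $X_j$ with $X_j^0$ in two ranges.

- If $y_j\le|v|^{1/2}$, then Stirling's formula and $\rho''(u)=O(1/|u|)$ give $X_j=X_j^0\big(1+O(y_j^2/|v|)\big)$. These differences sum to $O(\tilde q/|v|)=O(1/s)$.
- If $|v|^{1/2}<y_j<Y$, then by (5.5) and the bound on $\tilde q$, both $|X_j|$ and $|X_j^0|$ are at most $(Cy_j^2/s)^{2j-1}$. These bounds sum to $O(1/s)$.

The terms $X_j^0$ with $y_j>Y$ are negligible. All $|X_j|$ and $|X_j^0|$ are bounded away from $1$. So the second term of (5.1) is
$$\sum_{j\ge1}\ln|1+X_j^0|^2+O(1/s).$$
With (5.2)–(5.4), this proves Theorem 1. $\square$

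## 6. Proof of Theorem 2

From $F(s,v)=F(s,\infty)\prod_k(1+e^{\mu_k-v})$ we get
$$\mathbb P(N=n)=F(s,\infty)\,E_n,$$
where $E_n$ is the $n$th elementary symmetric function of the numbers $e^{\mu_k}$. The case $n=0$ is (1.1). Let $1\le n\le(\rho_*-\delta)s$, and let $y,m,\rho,u,q$ be as in the definition of $Z_n$.

**Step 1: the symmetric function.** We claim that
$$E_n=e^{\mu_0+\dots+\mu_{n-1}}\prod_{j\ge1}(1-q^j)^{-1}\,\big(1+O(1/s)\big).\tag{6.1}$$

Let $k_1=\lfloor(\rho_*-\delta/2)s\rfloor$. Put $r_k=e^{\mu_k-\mu_{k-1}}$ for $1\le k\le k_1$, and $r_k=0$ for all other integers $k$.

The function $q(\rho)=\rho^De^{U_0'(\rho)}$ is analytic on $[0,\rho_*)$ and takes values in $[0,1)$. The ratio $\mathsf G(\kappa_k)/\mathsf G(\kappa_{k-1})$ equals $k(k+\alpha)$ in the Bessel case and $k$ in the Airy case. So Theorem 7(ii) gives
$$r_k=q\big((k+\alpha/2)/s\big)+O(s^{-2}),\qquad1\le k\le k_1.$$
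Hence there is a constant $\bar r<1$ such that, for every integer $k$,
$$r_k,\,q\le\bar r,\qquad|r_k-q|\le C(1+|k-n|)/s.\tag{6.2}$$
For $k\le0$ this uses $q=O(n/s)$. For $k>k_1$ it uses $k-n\ge cs$.

Let $E_n^0$ be the part of $E_n$ that involves only indices $\le k_1$. Write an $n$-element set of indices as $\{n-i+p_i\}_{i=1}^n$, where $p$ is a partition. Then
$$E_n^0=e^{\mu_0+\dots+\mu_{n-1}}\sum_p\ \prod_{(i,j)\in p}r_{n+j-i},$$
where the product runs over the boxes of $p$. The sum may be taken over all partitions, since inadmissible ones contain a zero factor.

By (6.2), each product differs from $q^{|p|}$ by at most $C|p|^2\bar r^{|p|-1}/s$. These errors sum to $O(1/s)$. Euler's formula $\sum_pq^{|p|}=\prod_j(1-q^j)^{-1}$ now proves (6.1) with $E_n^0$ in place of $E_n$.

To remove the truncation, note that $e^{\mu_k}=\lambda_k(1+e^{\mu_k})$ and $\operatorname{tr}K=O(s)$. Therefore
$$\sum_{k\ge j}e^{\mu_k}\le Cs\,e^{\mu_j}\qquad\text{whenever }\mu_j\ge0.\tag{6.3}$$
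By what we just proved, $E^0_{n-j}\le CE_n^0e^{-j\mu_{n-1}}$. Also $\mu_{n-1}-\mu_{k_1}\ge cs$. Hence
$$0\le E_n-E_n^0\le\sum_{j=1}^nE_{n-j}^0\big(Cse^{\mu_{k_1}}\big)^j=O(e^{-c's})\,E_n^0.$$
This proves (6.1).

**Step 2: the sum of the $\mu_k$.** The $\kappa_k$ with $k<n$ are the midpoints of the unit subintervals of $[\alpha/2,y]$. Theorem 7(ii) and the Euler–Maclaurin formula give
$$\begin{aligned}\sum_{k<n}\mu_k={}&s^2\int_{\alpha/(2s)}^{\rho}U_0-\frac{U_0'(\rho)-U_0'(0)}{24}+\int_0^\rho U_1+\sum_{k<n}\ln\mathsf G(\kappa_k)\\&-\frac D2\Big(y^2-\frac{\alpha^2}4\Big)\ln s-\frac{Dn}2\ln2\pi+O(1/s).\end{aligned}$$
By (1.2) and (1.3),
$$\int_0^\rho U_0=\frac{\rho u+wm}2-D\rho^2\Big(\frac{\ln\rho}2-\frac34\Big),\qquad\int_0^\rho U_1=h_0\ln\frac{am}\rho-\frac{\ln(1-m)}{12},$$
$$U_0(0)=u_*,\qquad U_0'(0)=-D\ln(a\ell),\qquad U_0'(\rho)=\ln q-D\ln\rho.$$
Substituting these values,
$$\begin{aligned}\sum_{k<n}\mu_k={}&\frac{syu+wms^2-\alpha u_*s}2-Dy^2\Big(\frac{\ln y}2-\frac34\Big)+\frac{D\alpha^2}8\ln(a\ell s)-\frac{\ln q}{24}+\frac D{24}\ln\frac\rho{a\ell}\\&+h_0\ln\frac{am}\rho-\frac{\ln(1-m)}{12}+\sum_{k<n}\ln\mathsf G(\kappa_k)-\frac{Dn}2\ln2\pi+O(1/s).\end{aligned}$$

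The product $\prod_{k<n}\mathsf G(\kappa_k)$ equals $G(n+1)G(n+\alpha+1)/G(1+\alpha)$ in the Bessel case and $G(n+1)$ in the Airy case. Combine the last display with (1.1) and (6.1), and insert $\rho=y/s$ and the constants from the table. The result is $\mathbb P(N=n)=Z_n(1+O(1/s))$.

**Step 3: the determinant.** Let $n_1=\lfloor(\rho_*-\delta)s\rfloor$, so that $\mu_{n_1}=su_\delta+O(1)$. In any set of $n_1+j$ indices, the $j$ largest are at least $n_1$. By (6.3), for $v\ge(u_\delta+\delta)s$,
$$E_{n_1+j}\,e^{-jv}\le E_{n_1}\big(Cse^{\mu_{n_1}-v}\big)^j\le E_{n_1}e^{-cjs}.$$
So the terms with $n>n_1$ form an exponentially small fraction of $F=\sum_n\mathbb P(N=n)e^{-nv}$. The remaining terms are nonnegative and have uniform relative error $O(1/s)$. This completes the proof. $\square$
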